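\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hR}{\widehat{\mathbb R}}
\newcommand{\MM}{\mathcal M}
\newcommand{\FF}{\mathcal F}
\newcommand{\St}{\mathcal S}
\newcommand{\TT}{\mathcal T}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\mathrm{id}}

\title[Components of isentropes]{The components of isentropes for real quadratic and bicritical rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the connected components of every level set of the real entropy on the moduli space of real quadratic rational maps with real critical points. A level set is connected exactly when the entropy is at most the logarithm of the golden ratio or equals $\log 2$. In between, the number of components is given by a sum of values of Euler's function. The same count holds for bicritical maps of every even degree. We also exclude bone-loops from the whole moduli space, and extend the monotonicity of entropy in the unimodal region to all even degrees.
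\end{abstract}

\maketitle

\section{Introduction}

Topological entropy is called \emph{monotone} on a family of maps if its level sets, the \emph{isentropes}, are connected. For real polynomials with real critical points, monotonicity is known in degree two \cite{MT88,Dou95}, in degree three \cite{MT00}, and in every degree \cite{BvS15,Koz19}.

For a rational map $f$ with real coefficients one considers the \emph{real entropy}
\[h(f):=h_{\rm top}\big(f:\hR\to\hR\big),\qquad \hR=\R\cup\{\infty\}.\]
Milnor \cite{Mil93} divided the real quadratic maps with real critical points into monotonic, unimodal, $(-+-)$-bimodal and $(+-+)$-bimodal regions. Filom asked whether the isentropes in this space are connected \cite[Question 1.1]{Fil19}, and proved that they are in the part where all three fixed points are real. Gao \cite{Gao20} and Bonifant, Milnor and Sutherland \cite{BMS20} proved monotonicity in the unimodal region. In the opposite direction, Filom and Pilgrim \cite{FP20} showed that in the whole space the isentrope $\{h=t\}$ is disconnected when $\log\frac{1+\sqrt5}{2}<t<\log2$. These results do not decide whether the isentropes below this range are connected, and they do not give the number of components within it. We settle both questions. We do so for bicritical maps of any degree, a setting proposed in \cite[\S8]{Fil19}.

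Let $d\ge2$ be even, and consider the real rational maps of degree $d$ which have exactly two critical points, both real. (For the other real bicritical maps $f|_{\hR}$ is a homeomorphism or a $d$-fold covering, so $h$ is $0$ or $\log d$.) Let $\MM_d$ be the space of their ${\rm PGL}_2(\R)$-conjugacy classes, and $\MM_d^+$ the space of their ${\rm PSL}_2(\R)$-conjugacy classes. Thus $\MM_2$ is the component of degree zero maps of \cite{Fil19}, together with its boundary. On these spaces $h$ takes values in $[0,\log2]$. For $q\ge2$ let $s_q$ be the largest real root of $s^{q-1}(2-s)=1$, and put $h_q=\log s_q$. Then
\[0=h_2<h_3=\log\tfrac{1+\sqrt5}{2}<h_4<\cdots,\qquad h_q\to\log2 .\]

\begin{theorem}\label{thm:count}
Let $d\ge 2$ be even, and let $\varphi$ be Euler's function.
\begin{enumerate}
\item If $Q\ge2$ and $h_Q<t\le h_{Q+1}$, then the isentrope $\{h=t\}\subset\MM_d$ has exactly
\[\frac12\sum_{q=1}^{Q}\varphi(q)\]
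connected components.
\item The isentropes $\{h=0\}$ and $\{h=\log2\}$ in $\MM_d$ are connected.
\item For every $t\ge0$ the set $\{h\le t\}\subset\MM_d$ is connected.
\end{enumerate}
\end{theorem}

So the range found by Filom and Pilgrim is exactly the range of disconnected isentropes. The successive numbers of components are $1,2,3,5,6,9,\dots$. Since $\log2-h_q\sim2^{-q}$, their number is asymptotic to $\frac{3}{2\pi^2}\big(\log_2\frac1{\log2-t}\big)^2$ as $t\uparrow\log2$.

Along the way we extend the theorem of \cite{Gao20}, which concerns the unimodal region for $d=2$.

\begin{theorem}\label{thm:bones}
For every even $d\ge2$ there are no bone-loops anywhere in $\MM_d^+$, and the entropy is monotone in the unimodal region of $\MM_d$.
\end{theorem}

A \emph{bone} is a component of the set where a specified critical point has a given exact period, and a \emph{bone-loop} is a Jordan curve in a bone. The \emph{unimodal region} is the closure of the set of classes with exactly one critical point in $f(\hR)$. In particular it includes its two boundary lines.

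The proof has three parts. First, $h$ is monotone along the curves on which one critical orbit hits a critical point, and these curves contain no loops. This gives a maximum principle for $h$. The use of such curves goes back to \cite{MT00}, and the monotonicity rests on the positive transversality of Levin, Shen and van Strien \cite{LSvS20}, as in \cite{FP20,Gao20}. We exclude loops by a different argument, which uses Teichm\"uller maps and does not need density of hyperbolicity. Second, each fraction $p/q$ defines a locally constant sign on $\{h>h_q\}$, and these signs separate the components. The reason they exist is related to the Levy cycle obstructions for shape $(+-+)$ in \cite{BMS20}. Third, we exhaust the relevant part of the moduli space by disks on whose boundaries the shape of $h$ is known exactly. Here we use the degeneration of rational maps to rotations, studied in \cite{Mil93,Mil00,Eps00}. The numbers $h_q$ first appeared in \cite{FP20}, as the entropies of unbounded hyperbolic components indexed by $p/q$.

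\section{Real bicritical maps}

We work in $\MM_d^+$. Conjugation by an orientation reversing M\"obius map induces an involution $\iota$ of $\MM_d^+$, and $\MM_d=\MM_d^+/\iota$.

\subsection{Normal forms}
On the oriented circle $\hR$, one critical point $c_1$ of $f$ is a local minimum and the other, $c_2$, is a local maximum. Put $v_i=f(c_i)$, and consider the open oriented arcs
\[E_+=(c_1,c_2),\qquad E_-=(c_2,c_1),\qquad G=(v_2,v_1).\]
Each of the \emph{laps} $E_\pm$ is mapped homeomorphically onto $(v_1,v_2)$, and orientation is preserved on $E_+$. We call $G$ the \emph{gap}. If $c_1=0$ and $c_2=\infty$, then $f(x)=M(x^d)$ with $M\in{\rm PSL}_2(\R)$. Exactly one positive rescaling of $x$ brings $f$ to the form
\[f(x)=\frac{x^d\sin\theta_2+\sin\theta_1}{x^d\cos\theta_2+\cos\theta_1},\qquad 0<\theta_2-\theta_1<\pi,\]
with $(\theta_1,\theta_2)$ defined modulo $(\pi,\pi)$. So $\MM_d^+$ is an annulus, and representatives can be chosen continuously.

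\begin{lemma}\label{lem:cycle}
A cycle of period at least two which is contained in $E_+$, or in $E_-$, is attracting.
\end{lemma}

\begin{proof}
Let $x\ne y$ lie in the same lap. The quantity
\[\frac{f'(x)f'(y)(x-y)^2}{(f(x)-f(y))^2}\]
is unchanged by M\"obius changes of coordinate in source and target, so it can be computed for the map $x^d$. With $x/y=e^{2\nu}$ it equals $(d\sinh\nu/\sinh d\nu)^2<1$. Its product over the pairs $(x,f(x))$ of the cycle is the square of the multiplier.
\end{proof}

If $f$ has a fixed point in $E_-$, we send it to $\infty$ and send $(c_1,c_2)$ to $(-1,1)$. Then $f$ becomes
\begin{equation}\label{eq:family}
f_{a,\eps}(u)=-a-\eps B(u),\qquad B(u)=d\,\frac{(u+1)^d+(u-1)^d}{(u+1)^d-(u-1)^d},
\end{equation}
with $a\in\R$ and $\eps>0$. For $d=2$ we have $B(u)=u+1/u$. In general $B$ is odd, $B(1/u)=B(u)$, and $B(\coth\nu)=d\coth d\nu$. It follows that $B'$ increases from $0$ to $1$ on $[1,\infty)$, and that
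\begin{equation}\label{eq:B}
0\le B(u)-\max(u,1/u)\le d-1\qquad(u>0).
\end{equation}
The critical values are $v_1=-a+d\eps$ and $v_2=-a-d\eps$, and $\iota(a,\eps)=(-a,\eps)$.

The fixed point $\infty$ has multiplier $-1/\eps$. There is a second fixed point $u_*$ in $E_-$ exactly when $|a|>1+d\eps$. It is unique, $|u_*|$ increases with $|a|$, and its multiplier $-\eps B'(u_*)$ lies in $(-\eps,0)$. Hence the strip
\[\St=\{(a,\eps):0<\eps\le1\}\]
embeds in $\MM_d^+$, as the set of classes having a fixed point in $E_-$ of multiplier $\le-1$. We write $\St^\circ=\{0<\eps<1\}$, which is open in $\MM_d^+$. Most of the work takes place in the trapezoid
\[\TT=\{(a,\eps)\in\St:|a|\le1+d\eps\}.\]
Its slanted sides $L_\pm=\{\pm a=1+d\eps\}\cap\St$ consist of maps with a fixed critical point. The $(+-+)$ region is $|a|<1-d\eps$, and the unimodal maps in \eqref{eq:family} are those with $|1-d\eps|<|a|<1+d\eps$.

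\subsection{Entropy and the model of constant slope}
Identify $\hR$ with $\R/2\Z$ so that $E_+$ corresponds to $(0,1)$. Then $f$ lifts to a $2$-periodic map $F:\R\to\R$ whose turning points are the integers. For the family \eqref{eq:family} we take $u=\tan\frac\pi2(x-\frac12)$ and $F(\frac12)=\frac32$. The entropy $h(f)$ is the exponential growth rate of the number of turning points of $F^n$ in $[0,2)$ \cite{MS80}. It depends continuously on $f$ \cite{MT88,Mis95}.

By \cite[\S7]{MT88}, a piecewise monotone interval map of entropy $\log s>0$ has a non-atomic probability measure which is multiplied by $s$ on every interval of monotonicity. Apply this to $f$ on $f(\hR)$, and extend the measure to $\hR$ by pulling it back once. After normalization, we obtain a non-atomic measure $m$ on $\hR$ such that
\begin{equation}\label{eq:measure}
m(E_\pm)=1,\qquad m(f(J))=s\,m(J)\ \text{ for all arcs }J\subset E_\pm,\qquad m(G)=2-s .
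\end{equation}
The primitive $\Pi(x)=\int_0^x dm$ is continuous and non-decreasing, and fixes the integers. It semiconjugates $F$ to a map $\bar F$ with slope $s$ on $[0,1]$ and slope $-s$ on $[1,2]$.

If all iterates of $f$ are monotone on an arc $J$, then $m(J)\le2s^{-n}$ for all $n$, so $m(J)=0$. A compact subset of the basin of an attracting cycle contains only finitely many iterated preimages of critical points. Therefore
\begin{equation}\label{eq:basin}
m\text{ vanishes on the basin of every attracting cycle.}
\end{equation}
We also note that for $1<s\le2$ and $q\ge2$,
\begin{equation}\label{eq:sq}
s>s_q\iff s^{q-1}(2-s)<1\iff(2-s)(1+s+\dots+s^{q-2})<1 .
\end{equation}

Put $\eps_0=1/(4d^2)$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $f^k(G)\subset E_+$ for $0\le k\le q-2$, then $h(f)\ge h_q$.
\item If a closed arc $J\ne\hR$ satisfies $G\subset J$ and $f(J)\subset J$, then $h(f)=\log2$. This is the case for $f_{a,\eps}$ when $\eps\le\eps_0$ and $|a|\ge3\sqrt\eps$.
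\item The set $\MM_d^+\setminus\St^\circ$ is connected, and $h=0$ on it.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $J_0=E_-$ and $J_{k+1}=E_+\cap f^{-1}(J_k)$. The hypothesis gives $J_k\cap G=\emptyset$ for $k\le q-2$. So $J_0,\dots,J_{q-2}$ are disjoint arcs, $f(J_0)$ contains all of them, and $f(J_k)=J_{k-1}$ for $k\ge1$. The spectral radius of this covering graph solves $s^{-1}+\dots+s^{-(q-1)}=1$, so it is $s_q$. Its logarithm is a lower bound for the entropy \cite{BGMY80}.

(2) The complement of $J$ contains two disjoint arcs, each mapped onto it, so $h(f)=\log2$. Suppose that $\eps\le\eps_0$ and $a\ge3\sqrt\eps$, and take $J=[-3a/2,-a/2]$. We have $d\eps\le a/6$, so $G\subset J$. For $u\in J$, \eqref{eq:B} gives
\[|f(u)+a|\le\eps\max(3a/2,\,2/a)+d\eps\le 2a/9+a/6<a/2 .\]
The case $a<0$ follows by symmetry.

(3) Suppose $h(f)=\log s>0$. The function $\bar F-\id$ drops by $s+1>2$ on $[1,2]$, so $\bar F$ has a fixed point modulo $2$ in $(1,2)$. Its fibre under $\Pi$ is a point or a compact arc in $E_-$. The map $f$ exchanges the ends of this fibre, and $f^2$ pushes nearby outside points away from it. By Lemma \ref{lem:cycle} the fibre is a point. It is a fixed point of multiplier $\le-1$, so $f\in\St$. For each $a$, the map $f_{a,\eps}$ lies outside $\St$ when $\eps>1$ is close to $1$. By continuity $h=0$ on the line $\eps=1$ as well.

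The complement of $\St^\circ$ consists of the classes with no repelling fixed point in $E_-$. Those which have a fixed point in $E_-$ are maps $f_{a,\eps}$ with $\eps\ge1$ and with $u_*$ non-repelling or absent. This property persists when $|a|$ decreases to $0$. So these classes form a connected set, and it contains $x^d+c$ for small $c<0$. If there is no fixed point in $E_-$, then the range of $F-\id$ on $(1,2)$ misses $2\Z$, which means that $f(\hR)\subset\ov{E_+}$. These classes form the triangle $0\le\theta_1<\theta_2\le\pi/2$, which contains $x^d$.
\end{proof}

\subsection{Reduction to the trapezoid}

\begin{lemma}\label{lem:reduce}
Every point of $\St\setminus\TT$ lies in a connected subset of its isentrope which meets $L_+\cup L_-$.
\end{lemma}

\begin{proof}
This is clear if $\eps=1$, so let $\eps<1$. The fixed point $u_*$ has multiplier $\mu\in(-1,0)$. For $\nu\ge0$, pull back the Beltrami coefficient of $\zeta\mapsto\zeta|\zeta|^\nu$ by the real Koenigs coordinate of $u_*$, and extend it by zero outside the basin. The result is $f$-invariant and symmetric under complex conjugation. Integrating it with $\pm1$ and $\infty$ fixed gives a path of maps $f_{a(\nu),\eps(\nu)}$, all conjugate to $f$ by homeomorphisms preserving $\hR$. The path stays in $\St^\circ\setminus\TT$, the entropy is constant on it, and the multiplier of $u_*$ is $\mu|\mu|^\nu$.

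If $\eps(\nu)\le\eps_0$ for some $\nu$, then by Lemma \ref{lem:basic}(2) we can move horizontally from there to $L_\pm$ within $\{h=\log2\}$. Otherwise $B'(u_*)\to0$ as $\nu\to\infty$. Then $|u_*|\to1$, and the closure of the path meets $L_+\cup L_-$.
\end{proof}

\section{Monotonicity along critical relations}

For $i,j\in\{1,2\}$ and $n\ge1$, let $\Gamma_{i,j,n}\subset\MM_d^+$ be the set where $f^n(c_i)=c_j$ and $f^k(c_i)$ is not critical for $0<k<n$.

\subsection{Positive transversality}
We use $(v_1,v_2)$ as coordinates in the family \eqref{eq:family}. At a map $f$ of this family which lies in $\Gamma_{i,j,n}$, put
\[\omega_i=\frac{1}{(f^{n-1})'(v_i)}\left(\frac{\partial f^n(c_i)}{\partial v_1},\ \frac{\partial f^n(c_i)}{\partial v_2}\right).\]
The orbit involved is finite-valued, because $\infty$ is a non-critical fixed point.

\begin{proposition}\label{pro:trans}
The vector $\omega_i$ is non-zero whenever it is defined. If both $\omega_1$ and $\omega_2$ are defined at $f$, then $\det(\omega_1,\omega_2)>0$.
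\end{proposition}

This is the form that the results of \cite{LSvS19,LSvS20} take for our family. A direct proof is given in the Appendix. That proof and the next subsection both use the following remark.

\begin{lemma}\label{lem:poles}
Let $\Phi$ be a meromorphic quadratic differential with at most simple poles, and suppose that $f^*\Phi=\lambda\Phi$ for a constant $\lambda\ne0$. Then the orbit of a pole of $\Phi$ never meets a critical point.
\end{lemma}

\begin{proof}
A point $x$ is a pole of $f^*\Phi$ exactly when $x$ is not critical and $f(x)$ is a pole of $\Phi$. So the set of poles is forward invariant and contains no critical point.
\end{proof}

\subsection{Absence of loops}

\begin{proposition}\label{pro:loops}
No set $\Gamma_{i,j,n}$ and no bone contains a Jordan curve.
\end{proposition}

\begin{proof}
For $n=1$ these sets are segments on which $\theta_i$ is constant. For $n=2$ they are also explicit. If $c_i$ has period two, then placing $c_i$ at $\infty$ and the other critical point at $0$ gives the normal form $v\pm1/(x^d-v^d)$ with $v\in\R$. If $f\in\Gamma_{i,j,2}$ and $j\neq i$, then placing $c_i$ at $0$ and $c_j$ at $\infty$ gives the normal form $\pm1+\kappa x^d/(x^d-1)$ with $\kappa\ne0$. None of these families contains a loop. So let $n\ge3$.

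Let $\Lambda\subset\Gamma_{i,j,n}$ be an arc or a Jordan curve. For $f\in\Lambda$, let $P_f=\{f^k(c_i):1\le k\le n\}$, and let $w_f=v_{3-i}$ be the other critical value. The set $P_f$ has $n$ points. It does not contain $w_f$, whose only preimage is $c_{3-i}$. Hence the cyclic order of $P_f\cup\{w_f\}$ is constant along $\Lambda$, and so is the lap containing each non-critical point of $P_f$.

Let $f,g\in\Lambda$. Call a homeomorphism of the sphere \emph{admissible} if it commutes with complex conjugation, preserves the upper half-plane, and sends $f^k(c_i)$ to $g^k(c_i)$ for $1\le k\le n$. All admissible maps are isotopic relative to $P_f$. By Teichm\"uller's theorem \cite{Hub06}, this isotopy class contains a unique quasiconformal map $\chi_{fg}$ of least dilatation, and it depends continuously on the marked points. Either it is conformal, or its Beltrami coefficient is a positive multiple of $\ov\Phi/|\Phi|$, where $\Phi\ne0$ is a quadratic differential whose poles are simple and lie in $P_f$. By uniqueness $\chi_{fg}$ is admissible, and $\chi_{gf}=\chi_{fg}^{-1}$.

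We claim that
\begin{equation}\label{eq:claim}
\chi_{fg}(w_f)\ne w_g\qquad\text{if }f\ne g .
\end{equation}
Otherwise $\chi=\chi_{fg}$ matches both critical values. It then has a lift $\hat\chi$, with $g\circ\hat\chi=\chi\circ f$, which commutes with complex conjugation and respects the critical points and the two laps. A real point is determined by its lap and its image, so $\hat\chi$ is admissible. It has the same dilatation as $\chi$, hence $\hat\chi=\chi$. Thus $\chi$ conjugates $f$ to $g$. As $f\ne g$, it is not conformal. Its Beltrami coefficient is $f$-invariant, so $f^*\Phi$ is a positive multiple of $\Phi$. But $\Phi$ has poles, and every point of $P_f$ lands on $c_j$. This contradicts Lemma \ref{lem:poles} and proves \eqref{eq:claim}.

The points $\chi_{fg}(w_f)$ and $w_g$ lie in the same component of $\hR\setminus P_g$. Set $e(f,g)=1$ if the first precedes the second in this component, and $e(f,g)=-1$ if it follows it. By \eqref{eq:claim}, $e$ is defined and continuous on pairs of distinct points of $\Lambda$. Moreover $e(g,f)=-e(f,g)$. The ordered pairs of distinct points of a Jordan curve form a connected space, so $\Lambda$ is not a Jordan curve. If $\Lambda$ is an arc and $f$ is an interior point, the same two properties show that $e(f,\cdot)$ has opposite values on the two sides of $f$.

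Finally, suppose that $c_i$ has exact period $n$ along a Jordan curve $\gamma$. Then $\gamma$ lies in $\Gamma_{i,i,n}$, except at maps for which both critical points are on the cycle. There are finitely many such maps by Thurston's rigidity theorem \cite{DH93}, and by the above $\gamma$ contains at least one. So $\gamma$ contains an open arc $\Lambda\subset\Gamma_{i,i,n}$ both of whose ends tend to such maps. Fix $f\in\Lambda$, and let $g$ tend to either end. The points of $P_g$ have distinct limits, and $w_g$ tends to one of these limits other than $v_i$. The gap contains no point of $P_g$, so $v_i$ is one endpoint of the component of $\hR\setminus P_g$ containing $w_g$. Hence $w_g$ tends to the other endpoint, while $\chi_{fg}(w_f)$ tends to an interior point. So $e(f,g)$ has the same value near both ends of $\Lambda$, a contradiction.
\end{proof}

By Propositions \ref{pro:trans} and \ref{pro:loops}, each component of $\Gamma_{i,j,n}\cap\St^\circ$ is a smoothly embedded open arc. We call it a \emph{critical arc}.

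\subsection{Entropy along a critical arc}
The \emph{address} of $x\in\R$ is $x$ itself if $x\in\Z$, and $\lfloor x\rfloor+\frac12$ otherwise. The \emph{itinerary} of $x$ is the sequence of addresses of $x,F(x),F^2(x),\dots$, stopped at the first integer. We order itineraries by their first difference, reversing the order if it is preceded by an odd number of decreasing laps. The itinerary is then a non-decreasing function of $x$, and a finite itinerary belongs to only one point. Let $K_1$ and $K_2$ be the itineraries of $F(0)$ and $F(1)$.

A point has a preimage in a given open lap exactly when it lies between $F(0)$ and $F(1)$. By induction on $k$, a word $b_0\cdots b_k$, consisting of non-integer addresses followed by one integer, is therefore an itinerary if and only if
\[K_1\prec b_l\cdots b_k\prec K_2\qquad(1\le l\le k).\]
The words with $k<n$ and $b_0\in[0,2)$ which satisfy this condition count the turning points of $F^n$ in $[0,2)$. Hence $h$ depends only on $(K_1,K_2)$. It is non-increasing in $K_1$ and non-decreasing in $K_2$.

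\begin{proposition}\label{pro:mono}
The entropy is a monotone function along every critical arc.
\end{proposition}

\begin{proof}
By symmetry we may assume that the arc lies in $\Gamma_{1,j,n}$. Then $K_1$ is constant on it. Orient the arc by the tangent vector $\xi$ obtained by rotating $\omega_1$ through $\pi/2$. Wherever $\omega_2$ is defined we have $\omega_2\cdot\xi=\det(\omega_1,\omega_2)>0$.

We show by induction on $k$ that the word formed by the first $k$ symbols of $K_2$ is non-decreasing along the arc. Consider an interval on which the first $k-1$ symbols are constant and non-integer. On it $(f^{k-1})'(v_2)$ has a constant sign $e$. Whenever $F^k(1)$ is an integer, the derivative of $eF^k(1)$ along $\xi$ is positive, because $\omega_2\cdot\xi>0$. So $eF^k(1)$ crosses integers only upwards, which is the inductive step. Thus $K_2$, and with it $h$, is non-decreasing.
\end{proof}

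\subsection{A maximum principle}

\begin{proposition}\label{pro:max}
Let $K\subset\St$ be compact and let $t\in\R$. Every component of $K\cap\{h\ge t\}$, and every component of $K\cap\{h\le t\}$, meets the boundary of $K$ in the $(a,\eps)$-plane.
\end{proposition}

\begin{proof}
The two cases are alike. Suppose that a component of $K\cap\{h\ge t\}$ misses $\partial K$. It then has an open neighbourhood $V$, with closure in the interior of $K$, such that $h<t$ on $\partial V$. Choose $t'$ with $\max_{\partial V}h<t'<t$, and let $U$ be a component of $V\cap\{h>t'\}$. Then $h=t'$ on $\partial U$.

If $U$ met no $\Gamma_{i,j,n}$, then $K_1$ and $K_2$ would be constant on $U$. So would $h$, contrary to continuity at $\partial U$. Choose $i,j,n$ with $U\cap\Gamma_{i,j,n}\ne\emptyset$ and $n$ minimal. By minimality, $U\cap\Gamma_{i,j,n}=U\cap\{f^n(c_i)=c_j\}$, which is closed in $U$. A component of this set is an open subarc of a critical arc, and both of its ends tend to $\partial U$. Along it $h$ is monotone, with limit $t'$ at both ends. So $h=t'$ on it, contradicting $h>t'$ on $U$.
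\end{proof}

We use two classical facts about a closed disk $\Omega$ (see \cite{New51}).
\begin{itemize}
\item \emph{Unicoherence.} If $\Omega$ is the union of two compact connected sets, then their intersection is connected.
\item \emph{Crossing.} Let $\alpha,\alpha'$ be disjoint closed arcs of $\partial\Omega$, and let $X\subset\Omega$ be compact. Either a component of $X$ meets both $\alpha$ and $\alpha'$, or a path in $\Omega\setminus X$ joins the two components of $\partial\Omega\setminus(\alpha\cup\alpha')$, but not both.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:bones}]
The statement on bone-loops is part of Proposition \ref{pro:loops}. The unimodal region is the image in $\MM_d$ of the closure of $\{|1-d\eps|<a<1+d\eps\}$. By Lemma \ref{lem:basic}, $h=\log2$ on the connected part $\eps\le\eps_0$, and $h=0$ on the connected part $\eps\ge1$. So it suffices to treat the polygon
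\[\Omega=\{|1-d\eps|\le a\le1+d\eps,\ \eps_0\le\eps\le1\}.\]
We have $h=\log2$ on its bottom side and $h=0$ on its top side. Also $h=0$ on the side $a=d\eps-1$, where $f$ is monotone on its image. The two remaining sides lie in closures of critical arcs with $n=1$, so $h$ is monotone on them. Hence, for $0\le t\le\log 2$, each of $\{h\le t\}$ and $\{h\ge t\}$ meets $\partial\Omega$ in a connected set. By Proposition \ref{pro:max} each meets $\Omega$ in a connected set. By unicoherence $\Omega\cap\{h=t\}$ is connected.
\end{proof}

\section{Rotation numbers and the ideal boundary}

For $f=f_{a,\eps}$, define a circle homeomorphism $R$ by
\[R=f\ \text{ on }\ov{E_+},\qquad R(u)=-a-d\eps/u\ \text{ on }E_- .\]
It maps $E_-$ onto $G$. We also write $R$ for the lift which agrees with $F$ on $[0,1]$. This lift is a non-increasing function of $a$. Rotation numbers are measured in full turns, and fractions $p/q$ are in lowest terms. For $r=p/q$, put
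\[S_r=R^q-2p,\qquad A_q=\{x: f^k(x)\in E_+\text{ for }0\le k<q\}.\]
On $\ov{A_q}$ the map $S_r$ is a lift of $f^q$.

\subsection{Signs which separate the isentropes}
Suppose $h(f)=\log s>0$. Let $\bar R$ be the continuous map of $\R$ which commutes with translation by $2$, agrees with $\bar F$ on $[0,1]$, and has slope $2-s$ on $[1,2]$. Then $\Pi\circ R=\bar R\circ\Pi$ on $[0,1]+2\Z$.

\begin{lemma}\label{lem:rational}
Suppose that $\bar R$ has rotation number $p/q$, and that $s^{q-1}(2-s)<1$. Then $q=1$, and $f$ has a fixed point in $E_+$.
\end{lemma}

\begin{proof}
The function $\Psi=\bar R^q-\id-2p$ is periodic and piecewise linear, and it has a zero. Its slope is $s^q-1>0$ where the first $q$ points of the $\bar R$-orbit lie in $(0,1)+2\Z$. Its other slopes are at most $s^{q-1}(2-s)-1<0$. A periodic function cannot pass from positive to negative at each of its zeros. So there is a zero $y$ at which one of the one-sided slopes is positive. We treat the right slope; the left one is symmetric.

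Let $x=\max\Pi^{-1}(y)$. If $x'>x$ is close to $x$, then $x'\in A_q$ and
\[\Pi(R^q(x'))=\bar R^q(\Pi(x'))>\Pi(x')+2p,\]
so $R^q(x')>x'+2p$. In the limit, $\Pi(R^q(x))=y+2p$ and $R^q(x)\ge x+2p$. By the choice of $x$ this forces $R^q(x)=x+2p$. Thus $x$ lies on a cycle of $f$ in $\ov{E_+}$, of exact period $q$ and multiplier at least $1$. This cycle contains no critical point, so it lies in $E_+$. Lemma \ref{lem:cycle} gives $q=1$.
\end{proof}

\begin{proposition}\label{pro:sign}
Let $r=p/q\in(0,1)$, and suppose that $h(f)>h_q$. Then $m(A_q)>0$, and $S_r-\id$ has the same non-zero sign $\sigma_r(f)$ at all points of $A_q$. The function $\sigma_r$ is locally constant on $\{h>h_q\}$, and $\sigma_{1-r}(\iota f)=-\sigma_r(f)$.
\end{proposition}

\begin{proof}
The map $f$ sends $A_{k+1}$ injectively onto $A_k\setminus\ov G$. So \eqref{eq:measure} gives $s\,m(A_{k+1})\ge m(A_k)-(2-s)$. By induction and \eqref{eq:sq},
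\[s^{q-1}m(A_q)\ge1-(2-s)(1+s+\dots+s^{q-2})>0 .\]
By Lemma \ref{lem:rational} the rotation number of $\bar R$ is not $r$, so $\bar R^q-\id-2p$ has a constant non-zero sign. On $A_q$ we have $\Pi\circ R^q=\bar R^q\circ\Pi$, so $S_r-\id$ has that sign there.

A point of $A_q$ remains in $A_q$ for nearby maps, which gives local constancy. Finally, the lift belonging to $\iota f$ is $x\mapsto3-R(1-x)$, which gives the last formula.
\end{proof}

\subsection{Disks with known boundary values}
Write $\eps=\delta^2$, $a=\tau\delta$ and $u=\delta w$. By \eqref{eq:B}, in the coordinate $w$,
\[|R(w)-T_\tau(w)|\le(d-1)\delta,\qquad\text{where }T_\tau(w)=-\tau-1/w .\]
So as $\delta\to0$, the map $R$ tends uniformly to $T_\tau$, and $\ov{E_-}$ shrinks to the point $w=\infty$. We extend the family to $\delta=0$ by these limits. If $|\tau|\ge2$, then $\infty$ is not periodic under $T_\tau$. If $\tau=2\cos\pi\vartheta$ with $0<\vartheta<1$, then in the coordinate $\phi\in\R/\Z$ given by
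\[w=-\frac{\sin\pi(\phi+\vartheta)}{\sin\pi\phi},\]
the map $T_\tau$ is $\phi\mapsto\phi+\vartheta$, and $w=\infty$ is $\phi=0$. Our choice of lift corresponds to translation by $\vartheta$.

Let $\FF_N$ be the set of fractions $p/q\in[0,1)$ with $q\le N$. It has $\sum_{q\le N}\varphi(q)$ elements. We write $0=0/1$ and put $h_1=0$.

\begin{proposition}\label{pro:disk}
Let $N\ge2$ and $\eps_1>0$. There is a closed Jordan domain $\Omega$, with $\TT\cap\{\eps\ge\eps_1\}\subset\Omega\subset\TT$, whose boundary is a union of closed arcs of two alternating kinds. These are the \emph{valleys} $V_r$ for $r\in\FF_N$, which occur in the cyclic order of $\FF_N$, and the \emph{high arcs} between them. They have the following properties.
\begin{enumerate}
\item On the high arcs, $h\ge h_{N+1}$.
\item Along $V_{p/q}$, $h$ is first non-increasing and then non-decreasing. Its minimum is $h_q$, attained on a non-degenerate subarc.
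\item If $r\ne0$, then $\sigma_r=-1$ on the high arcs between $V_0$ and $V_r$, and $\sigma_r=1$ on those between $V_r$ and $V_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. A window at each fraction.}
Fix $r=p/q\in\FF_N\setminus\{0\}$ and write $S=S_r$. We work in the coordinate $\phi$, over the rectangle
\[W=\{(\vartheta,\delta):|\vartheta-r|\le\eta,\ 0\le\delta\le\delta_1\},\]
with $\vartheta$ increasing to the right. We take $\eta$ small, and then $\delta_1$ small, so that the following hold.
\begin{itemize}
\item The $\vartheta$-ranges of different windows are disjoint, and $\delta_1^2<\min(\eps_0,\eps_1)$.
\item The arcs $R^{-k}(\ov{E_-})$, $0\le k<q$, are disjoint and close to the points $-kr$. So $A_q$ consists of the $q$ arcs between them, which we call \emph{sectors}. Moreover $R$ sends the midpoint of each sector into another sector, and this permutes the sectors cyclically.
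\item $S>\id$ on the right side of $W$, and $S<\id$ on the left side.
\end{itemize}
Since $G=R(E_-)$, Lemma \ref{lem:basic}(1) gives $h\ge h_q$ on $W\cap\{\delta>0\}$.

\emph{Step 2. The floor of the valley.}
Let $\delta>0$. A fixed point of $S$ in $\ov{A_q}$ lies on a cycle of $f$ of period $q$ in $\ov{E_+}$, and this cycle is contained in $\ov{A_q}$. It is attracting, either by Lemma \ref{lem:cycle} or because it contains a critical point. Since all its fixed points there are attracting, $S$ has at most one fixed point in each closed sector. So if such a cycle exists, it has one point in each closed sector, and this point attracts the whole closed sector. If there is no such cycle, then $S-\id$ has a constant sign on each closed sector. This sign is the same for all sectors, because $S$ commutes with $R$. Thus exactly one of the following holds.
\begin{itemize}
\item[$(-)$] $S<\id$ on $\ov{A_q}$.
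\item[$(0)$] $S$ maps each closed sector into itself, and $\ov{A_q}$ lies in the basin of an attracting cycle.
\item[$(+)$] $S>\id$ on $\ov{A_q}$.
\end{itemize}
The point $c_1$ is the left end of a sector, and $c_2$ is the right end of a sector. So $(-)$ is equivalent to $S(c_1)<c_1$, and $(+)$ is equivalent to $S(c_2)>c_2$. Recall that $R$ is monotone in $a$. Hence the three cases occupy three consecutive non-empty intervals of the top side of $W$, in the order listed, and the middle one is closed.

Near a parameter of type $(0)$, the set $\ov{A_q}$ still lies in an attracting basin. There $h\le h_q$, by \eqref{eq:basin} and Proposition \ref{pro:sign}. So the top side contains an open interval $I$, which includes all its parameters of type $(0)$, and on which $h=h_q$.

\emph{Step 3. The walls of the valley.}
Let $J=(c_1,b)$ be the sector starting at $c_1$. The $R$-orbit of $b$ first meets $\ov{E_-}$ at $c_2$, at a time $k_0\in\{1,\dots,q-1\}$ which is constant on $W$. Consider the continuous function
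\[\psi_n=S^n(c_1)-b\]
on $W$. Suppose that $\psi_n=0$ at a parameter with $\delta>0$. In cases $(-)$ and $(0)$ we would have $S^n(c_1)<b$, so we are in case $(+)$. The points $S^k(c_1)$ with $0<k<n$ then lie in $J\subset A_q$. Therefore the orbit of $c_1$ stays in $E_+$ until it lands on $c_2$, and
\begin{equation}\label{eq:wall}
f\in\Gamma_{1,2,\,nq+k_0}.
\end{equation}

On the left side of $W$, and on the top side to the left of $I$, we have $\psi_n<0$. On the compact set formed by the right side and the part of the top side to the right of $I$, the function $S-\id$ has a positive lower bound on $\ov J$. Fix $n$ so large that $\psi_n>0$ on this set. On the bottom side $\psi_n$ is an affine function of $\vartheta$, negative at $r$ and positive at $r+\eta$. So it has a single zero $r^+\in(r,r+\eta)$ there.

Let $0<\delta_2<\delta_1$. In the rectangle $W\cap\{\delta\ge\delta_2\}$, the zero set of $\psi_n$ separates the left side from the right side. So it contains a continuum joining the top to the bottom. By \eqref{eq:wall} this continuum lies in a critical arc. Hence it contains an arc $\gamma_r^+$ from the top to the bottom which meets these two sides only at its ends. The upper end lies in $I$. The lower end, the \emph{foot}, tends to $(r^+,0)$ as $\delta_2\to0$.

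The same construction, with $c_2$ moving backwards in place of $c_1$ moving forwards, gives an arc $\gamma_r^-$. It joins $I$ to a foot which tends to $(r^-,0)$, where $r^-\in(r-\eta,r)$. The two arcs are disjoint, since they consist of parameters of types $(+)$ and $(-)$ respectively. Let $V_r$ be the union of $\gamma_r^-$, $\gamma_r^+$, and the segment of $I$ between them.

\emph{Step 4. Closing the curve.}
Use the same small $\delta_2$ for all windows. Let $V_0$ be the part of $\partial\TT$ where $\delta\ge\delta_2$. Let the high arcs be the segments of $\TT\cap\{\delta=\delta_2\}$ which remain after removing, for each $r\ne0$, the open segment between the two feet of $V_r$. Together these arcs form a Jordan curve. It bounds a domain $\Omega$ with the required inclusions.

Where $|\tau|\ge3$ on a high arc, $h=\log2$ by Lemma \ref{lem:basic}(2). On the rest of the high arcs, $\tau$ stays in a compact set, independent of small $\delta_2$, on which $T_\tau^k(\infty)\ne\infty$ for $1\le k\le N$. For small $\delta_2$ we then have $f^k(G)\subset E_+$ for $0\le k\le N-1$. So (1) follows from Lemma \ref{lem:basic}(1).

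By Proposition \ref{pro:mono}, $h$ is monotone on $\gamma_r^\pm$. It equals $h_q$ at the upper ends and is larger at the feet. This proves (2) for $r\ne0$. For $V_0$, note that $h=0$ on the top of $\TT$ and that $h$ is monotone on $L_\pm$.

Finally, $\sigma_r$ is constant on each high arc, by (1) and Proposition \ref{pro:sign}. Each high arc ends at a foot of some $V_{r'}$. There $R$ is close to the rotation by $r'^{+}$ or $r'^{-}$, so $\sigma_r$ is the sign of $r'^{\pm}-r$ once $\delta_2$ is small. This proves (3).
\end{proof}

\section{The components of the isentropes}

\begin{proof}[Proof of Theorem \ref{thm:count}]
\emph{Sublevel sets.}
Let $0\le t<\log2$. Choose $N\ge2$ with $t<h_{N+1}$, and take a disk $\Omega$ from Proposition \ref{pro:disk}. We claim that $X=\Omega\cap\{h\le t\}$ is connected.

The set $X\cap\partial\Omega$ consists of one arc $\alpha_r\subset V_r$ for each $r=p/q$ with $h_q\le t$. By Proposition \ref{pro:max}, every component of $X$ contains one of these arcs. Suppose that some $\alpha_r$ lies in a different component from $\alpha_0$. By the crossing property, a path in $\Omega\setminus X$ joins the two components of $\partial\Omega\setminus(\alpha_0\cup\alpha_r)$. Each component of $\partial\Omega\setminus X$ contains a high arc. So the path extends, within $\{h>t\}\subset\{h>h_q\}$, to join two high arcs on which $\sigma_r$ has opposite signs. This contradicts Proposition \ref{pro:sign}, and the claim follows.

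Any two points of $\TT$ lie in one such disk, so $\TT\cap\{h\le t\}$ is connected. By Lemmas \ref{lem:reduce} and \ref{lem:basic}(3), the set $\{h\le t\}$ is connected in $\MM_d^+$, and hence in $\MM_d$. This proves (3), the case $t\ge\log2$ being trivial. It also proves that $\{h=0\}$ is connected.

\emph{The count.}
Let $h_Q<t\le h_{Q+1}$, and take $N=Q+1$. The vector
\[\sigma=(\sigma_r)_{r\in\FF_Q\setminus\{0\}}\]
is locally constant on $\{h\ge t\}\subset\St^\circ$. The set $\partial\Omega\cap\{h\ge t\}$ is obtained from $\partial\Omega$ by deleting one open subarc of $V_r$ for each $r\in\FF_Q$. So it consists of $k=\#\FF_Q$ arcs. By Proposition \ref{pro:disk}(3), $\sigma$ takes $k$ different values on these arcs, and the values do not depend on $\Omega$. With Proposition \ref{pro:max}, this shows that $\Omega\cap\{h\ge t\}$ has exactly $k$ components $Y_1,\dots,Y_k$, distinguished by $\sigma$.

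Each $Y_j$ meets the connected set $X=\Omega\cap\{h\le t\}$. So $\Omega$ is the union of the two compact connected sets $Y_i$ and $X\cup\bigcup_{j\ne i}Y_j$. By unicoherence their intersection, which is $Y_i\cap\{h=t\}$, is connected.

Thus $\sigma$ takes exactly $k$ values on $\TT\cap\{h=t\}$, and two points with the same value lie in the same component. By Lemma \ref{lem:reduce}, the isentrope has exactly $k$ components in $\MM_d^+$. The involution $\iota$ reverses $\sigma_{1/2}$, so it exchanges these components in pairs. Hence there are $k/2$ components in $\MM_d$, which proves (1).

\emph{The top level.}
We first show that if $h(f)=\log2$, then $f$ has a fixed point in $E_+$. Here $s=2$. If $\bar R$ has a rational rotation number, Lemma \ref{lem:rational} applies. Suppose that the rotation number is irrational. The map $\bar R$ is constant on $[1,2]$, with value $y_0=\Pi(G)$. The orbit of $y_0$ avoids $[1,2]+2\Z$, since otherwise it would be periodic modulo $2$. So the arcs $f^n(G)$ lie in $E_+$, in distinct fibres of $\Pi$. They do not converge to a cycle, because that would give a cycle of $\bar R$. Hence $G$ is a wandering interval. But a smooth interval or circle map with non-flat critical points has no wandering interval \cite[Chapter IV, Theorem A]{dMvS93}.

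The map $f_{a,\eps}$ can have a fixed point in $E_+$ only if
\[|a|\ge a_*(\eps):=\min_{0<y\le1}\big(y+\eps B(y)\big).\]
Conversely, let $\eps\le\eps_0$ and $a\ge a_*(\eps)$. We check that $h=\log2$. If $a\ge3\sqrt\eps$, this is Lemma \ref{lem:basic}(2). Otherwise $v_2>-1$, and $f$ has a fixed point $u_0\in[-1,0)$. The arc $[-1,u_0]$ is then invariant and contains $G$, so the same lemma applies.

Thus $\{h=\log2,\ \eps\le\eps_0\}$ is the union of the two connected sets $Z_\pm=\{\pm a\ge a_*(\eps),\ \eps\le\eps_0\}$. By monotonicity, $L_\pm\cap\{h=\log2\}$ is connected, and it meets $Z_\pm$. Now apply Lemma \ref{lem:reduce}, and Proposition \ref{pro:max} with $K=\TT\cap\{\eps\ge\eps_0\}$. They show that every component of $\{h=\log2\}$ meets $Z_+$ or $Z_-$. Since $\iota$ exchanges these two sets, the isentrope is connected in $\MM_d$. This completes the proof of (2).
\end{proof}

\begin{remark}
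The count in Theorem \ref{thm:count}(1) also holds for the restriction of $h$ to the closed $(+-+)$ region. The slanted sides of the triangle $|a|\le1-d\eps$ lie in critical arcs, and $h=0$ at its apex. So this triangle can replace $\TT$ in Proposition \ref{pro:disk} and in the argument above.
\end{remark}

\appendix
\section{The proof of Proposition \ref{pro:trans}}

The argument is the transfer operator method of \cite{Tsu00,LSvS19,LSvS20}, which is based on Thurston's contraction principle \cite{DH93}.

Let $i$ range over those indices for which $\omega_i$ is defined. Let $n_i$ be the first time at which the orbit of $c_i$ returns to the critical set, and put
\[x_k^i=f^k(c_i),\qquad D_k^i=(f^{k-1})'(v_i)\qquad(1\le k\le n_i).\]
Let $\ell_1,\ell_2$ be the affine functions such that $\ell_j(v_j)=1$ and $\ell_j(v_{3-j})=0$. In the family \eqref{eq:family} we have $\partial f/\partial v_j=\ell_j\circ f$. The chain rule gives $\omega_i=\omega_i(1)$, where
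\[\omega_i(\varrho)=\sum_{k=1}^{n_i}\frac{\varrho^{k-1}}{D_k^i}\big(\ell_1(x_k^i),\ell_2(x_k^i)\big).\]
At $\varrho=0$ these are standard basis vectors. So it suffices to show that the $\omega_i(\varrho)$ are linearly independent for $0<\varrho\le1$.

Suppose that $\sum_i\lambda_i\omega_i(\varrho)=0$, where the $\lambda_i$ are not all zero. Consider
\[\Phi=\sum_i\sum_{k=1}^{n_i}\frac{\lambda_i\varrho^{k-1}}{D_k^i}\,\frac{dz^2}{z-x_k^i}.\]
The only preimage of a critical value is a critical point, so no $x_k^i$ with $k\ge2$ is a critical value. Hence $\Phi$ has a pole at $v_i$ whenever $\lambda_i\ne0$. The assumed relation says that the residues of $\Phi$ annihilate all affine functions. So the coefficient of $\Phi$ is $O(z^{-3})$ at infinity, and $\|\Phi\|=\int|\Phi|$ is finite.

The push-forward
\[f_*\Phi=\sum_{f(w)=z}\frac{\Phi(w)}{f'(w)^2}\,dz^2\]
satisfies $\|f_*\Phi\|\le\|\Phi\|$, so its poles are simple. They lie at critical values and at images of poles of $\Phi$. A finite non-critical pole $x$ of $\Phi$ with residue $c$ contributes the residue $c/f'(x)$ at $f(x)$. Since $D_{k+1}^i=D_k^if'(x_k^i)$, the differential $\Phi-\varrho f_*\Phi$ has no poles outside $\{v_1,v_2,\infty\}$. A non-zero quadratic differential on the sphere with only simple poles has at least four of them. Therefore $\Phi=\varrho f_*\Phi$.

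Taking norms gives $\varrho=1$ and $\|f_*\Phi\|=\|\Phi\|$. Equality in the triangle inequality means that each summand of $f_*\Phi$ is a non-negative multiple of the sum, which is $\Phi$. So the meromorphic function $\Phi/f^*\Phi$ takes non-negative values, and is a positive constant. But $\Phi$ has a pole at some $v_i$, and the orbit of this $v_i$ meets a critical point. This contradicts Lemma \ref{lem:poles}. \qed

\end{document}
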